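\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Conformal Maslov form and Legendrian boundary]
{Classification of Lagrangian submanifolds with conformal Maslov form and Legendrian boundary}
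\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact nonminimal Lagrangian immersions in the unit ball of $\C^n$, $n\geq2$, with conformal Maslov form and Legendrian boundary. No assumption is made on the topology or on the contact angle. Each immersion is either a cap of a Whitney sphere, whose center need not be the origin, or the product of an explicit plane curve with a closed minimal Legendrian submanifold. In particular, this completes the classification in the capillary case. In every dimension we also construct embedded minimal examples with nonconstant contact angle. They show that nonminimality cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Rigidity theorems for submanifolds of a ball usually assume both a topological type and a constant contact angle. The model is Nitsche's theorem on free boundary minimal disks \cite{Nitsche}, extended to all codimensions by Fraser and Schoen \cite{FS}. We show that for nonminimal Lagrangian submanifolds with conformal Maslov form and Legendrian boundary, neither assumption is needed for a classification.

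Throughout, $M$ is a compact connected manifold of dimension $n\geq2$ with nonempty boundary, and $\iota:M\to\overline{\mathbb B}^{2n}\subset\C^n$ is a smooth Lagrangian immersion with
\begin{equation}\label{eq:proper}
\iota(M^\circ)\subset\mathbb B^{2n},\qquad \iota(\partial M)\subset\Sph^{2n-1}.
\end{equation}
Let $H$ be the trace of the second fundamental form. The Maslov form $(JH)^\flat$ is called \emph{conformal} if
\begin{equation}\label{eq:conformal}
\nabla_X(JH)=\frac1n\diver(JH)X.
\end{equation}
Castro and Urbano \cite{CU} studied this condition for surfaces by means of a holomorphic cubic differential. Ros and Urbano \cite{RU} showed that the Whitney sphere is the only closed example with first Betti number zero. They described the closed examples with first Betti number one in terms of plane curves and minimal Lagrangian submanifolds of complex projective space. See \cite{CMU} for other complex space forms.

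The boundary problem is due to Li, Wang and Weng \cite{LWW}. They observed that $\partial M$ is Legendrian in the sphere exactly when the outward conormal has the form
\begin{equation}\label{eq:angle}
\nu=\sin\theta\,N+\cos\theta\,JN,\qquad N=\iota|_{\partial M}.
\end{equation}
By \eqref{eq:proper}, the \emph{contact angle} $\theta$ is a smooth function with values in $[0,\pi]$. The boundary is \emph{capillary} if $\theta$ is locally constant. Li, Wang and Weng proved that minimal capillary disks in $\C^2$ are equatorial, and Luo and Sun \cite{LS} classified the minimal capillary annuli. Gao, Ma and Yao \cite{GMY} proved that exact self-similar immersions with connected Legendrian boundary are equatorial disks. Gao, Luo, Ma and Yin \cite{GLMY1} classified all self-similar immersions with capillary boundary.

The closest result to ours is \cite[Theorem~1.1]{GLMY2}, by the same four authors, which settled a conjecture of \cite{LWW}. It assumes \eqref{eq:conformal}, that $M$ is a ball, and that the boundary is capillary. The conclusion is that $\iota(M)$ is an equatorial disk or lies in a Whitney sphere centered at the origin. Removing either of the last two hypotheses admits further examples, which we now describe.

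Let $R>0$, $|\beta|\leq\pi/2$ and $\xi\in\R^n$ satisfy
\begin{equation}\label{eq:cap-range}
R^2+\cos2\beta\geq0,\qquad |\xi|^2=1+R^2\cos2\beta .
\end{equation}
Write points of $\Sph^n$ as $(y,t)\in\R^n\times\R$. A \emph{Whitney cap} is an immersion
\begin{equation}\label{eq:cap}
(y,t)\longmapsto e^{-i\beta}\xi+\frac{Ry}{1-it}
\quad\text{on}\quad
\mathcal D=\{(y,t)\in\Sph^n:\ \xi\cdot y+R(\cos\beta+t\sin\beta)\leq0\}.
\end{equation}
We call it \emph{centered} if $\xi=0$.

Next, let $a\in\R$ and $b>0$ satisfy
\begin{equation}\label{eq:annulus-range}
-1\leq a+b<1,\qquad\text{or}\qquad a+b=1\ \text{ and }\ 2a>nb,
\end{equation}
and put $G(r)=ar^2+br^{-n}$. There is a unique $r_0\in(0,1)$ with $G(r_0)=1$ and $|G|<1$ on $(r_0,1)$. Let $\gamma_{a,b}=re^{i\phi}$ be the solution of
\begin{equation}\label{eq:profile}
r''=-G(r)G'(r),\qquad r\phi'=G(r)
\end{equation}
with $r(0)=r_0$ and $r'(0)=\phi(0)=0$. Let $L$ be the first positive time at which $r=1$. Given a minimal Legendrian immersion $\psi:\Sigma^{n-1}\to\Sph^{2n-1}$ of a closed connected manifold, we call
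\begin{equation}\label{eq:annulus}
[-L,L]\times\Sigma\longrightarrow\C^n,\qquad (t,p)\longmapsto\gamma_{a,b}(t)\psi(p)
\end{equation}
a \emph{product annulus}. Products of this kind go back to \cite{RU}. The case $a=0$ gives the minimal examples of \cite{GMY,GLMY1}.

\begin{theorem}\label{thm:main}
Let $\iota:M^n\to\overline{\mathbb B}^{2n}$, $n\geq2$, be a Lagrangian immersion of a compact connected manifold satisfying \eqref{eq:proper}, with conformal Maslov form and nonempty Legendrian boundary. Suppose that $H\not\equiv0$. Then, up to a diffeomorphism of $M$ and a unitary transformation, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\iota$ is a Whitney cap. Its contact angle is $\theta=\pi/2-\beta-\arctan t$, which is constant if and only if the cap is centered.
\item[(ii)] $\iota$ is a product annulus with $a\neq0$. Its contact angle is constant on each of the two boundary components, and $\cos\theta=\pm(a+b)$ at $t=\pm L$.
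\end{enumerate}
Conversely, all these immersions satisfy the hypotheses.
\end{theorem}

Thus connected boundary forces $M$ to be a ball, and disconnected boundary forces the capillary condition. Together with the minimal case, treated in \cite{GLMY1,GMY}, we obtain two extensions of \cite[Theorem~1.1]{GLMY2}.

\begin{corollary}\label{cor:main}
Suppose that $\iota$ has conformal Maslov form and Legendrian boundary.
\begin{enumerate}
\item[(i)] If the boundary is capillary, then $\iota$ is an equatorial Lagrangian disk, a centered Whitney cap, or a product annulus.
\item[(ii)] If $M$ is diffeomorphic to a ball, then $\iota$ is an equatorial Lagrangian disk or a Whitney cap.
\end{enumerate}
\end{corollary}

One might expect disks, Whitney caps and product annuli to exhaust all examples, minimal or not. This fails in every dimension.

\begin{theorem}\label{thm:minimal}
For every $n\geq2$ there is a one-parameter family of minimal Lagrangian embeddings of $[-1,1]\times\Sph^{n-1}$ that satisfy \eqref{eq:proper}, have Legendrian boundary, and have nonconstant contact angle on both boundary components.
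\end{theorem}

So the hypothesis $H\not\equiv0$ in Theorem~\ref{thm:main} is necessary, and so is the capillary hypothesis in the minimal case of \cite{GLMY1}. We do not classify the minimal immersions with nonconstant contact angle.

The main step in Theorem~\ref{thm:main} is a dichotomy: either the trace-free cubic form vanishes, or $JH$ is normal to the boundary. The idea of studying the tangential part of $JH$, and of comparing curvature identities along the boundary, comes from \cite{GLMY2}. With a variable angle, however, that tangential part can be nonzero. For surfaces, the cubic differential satisfies no reality condition on the boundary. We show instead that its argument can cross the real axis in only one direction, which suffices for an index count. In higher dimensions, a nonzero tangential part makes the boundary a rotationally symmetric sphere, and we solve the Gauss--Codazzi equations near one of its poles.

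Section~2 contains preliminary identities. The dichotomy is proved for $n=2$ in Section~3 and for $n\geq3$ in Section~4. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~5, and Theorem~\ref{thm:minimal} in Section~6.

\section{Preliminaries}

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A symmetric tensor is called \emph{Codazzi} if its covariant derivative is fully symmetric. Until the end of Section~5, $\iota$ has conformal Maslov form and Legendrian boundary.

\subsection{The Lagrangian cubic tensor}

Write the second fundamental form as $h(X,Y)=JA_XY$. Then $A(X,Y,Z)=\langle A_XY,Z\rangle$ is a symmetric Codazzi tensor, and the Gauss equation reads
\begin{equation}\label{eq:gauss}
R(X,Y)=[A_X,A_Y].
\end{equation}
We normalize
\[
V=-\frac{JH}{n+2},\qquad\text{so that}\qquad \tr A_X=(n+2)\langle V,X\rangle,\qquad \nabla V=\rho\Id
\]
for a function $\rho$. The trace-free part of $A$ is
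\begin{equation}\label{eq:Acirc}
\mathring A(X,Y,Z)=A(X,Y,Z)-\langle V,X\rangle\langle Y,Z\rangle-\langle V,Y\rangle\langle X,Z\rangle-\langle V,Z\rangle\langle X,Y\rangle .
\end{equation}
It is Codazzi because $\nabla V=\rho\Id$.

Decompose the position vector as $\iota=X_0-JZ_0$, with $X_0$ and $Z_0$ tangent. Differentiation gives
\begin{equation}\label{eq:position}
X_0=\tfrac12\nabla|\iota|^2,\qquad \nabla X_0=\Id-A_{Z_0},\qquad \nabla Z_0=A_{X_0}.
\end{equation}
We write $z\cdot w=\sum z_jw_j$ on $\C^n$. The complex one-form $\bar\iota\cdot d\iota$ equals $X_0^\flat+iZ_0^\flat$. It vanishes on $T\partial M$ exactly when $|\iota|$ is locally constant on $\partial M$ and the boundary is Legendrian.

\subsection{Closed conformal vector fields}

The following facts are standard; compare \cite[Lemma~1]{RU} and \cite[Section~2]{GLMY2}.

\begin{lemma}\label{lem:conformal}
Let $X\not\equiv0$ satisfy $\nabla X=\sigma\Id$ on a connected Riemannian manifold of dimension $d\geq2$, possibly with boundary. Then $\sigma\neq0$ at each zero of $X$, so the zeros are isolated. Moreover,
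\begin{equation}\label{eq:RX}
R(Y,Z)X=Y(\sigma)Z-Z(\sigma)Y,\qquad d\sigma\wedge X^\flat=0.
\end{equation}
Where $X\neq0$ we have $d\sigma=-kX^\flat$, where $k$ is the sectional curvature of any plane containing $X$.
\end{lemma}

\begin{proof}
The first formula follows by differentiating $\nabla X=\sigma\Id$. Pairing it with $X$ gives the second, and the last assertion follows. Tracing gives $(d-1)\,d\sigma=-\Ric(X,\cdot)$. Hence $(X,\sigma)$ solves a homogeneous linear ODE along every curve and cannot vanish at any point.
\end{proof}

We also use a classical structure theorem; see \cite[Proposition~2]{Montiel}.

\begin{lemma}\label{lem:sphere}
Let $\Sigma$ be a closed connected Riemannian manifold of dimension $m\geq2$. Suppose that $W\not\equiv0$ satisfies $\nabla W=\sigma\Id$ and has a zero. Then $\Sigma$ is a sphere with a rotationally symmetric metric. In polar coordinates,
\[
W=f(\tau)\partial_\tau,\qquad g=d\tau^2+\frac{f(\tau)^2}{f'(0)^2}\,g_{\Sph^{m-1}},
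\]
and $f$ vanishes only at the two poles, where its zeros are simple.
\end{lemma}

\subsection{Vanishing of Codazzi tensors}

\begin{lemma}\label{lem:ucp}
Let $S$ be a smooth tensor field on a connected Riemannian manifold with boundary, and suppose that $S=0$ on a nonempty open subset $\Gamma$ of the boundary. Then $S\equiv0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\nabla S=0$ on $\Gamma$, and $|\Delta S|\leq C|S|$ with $C$ locally bounded.
\item[(ii)] $S$ is a trace-free Codazzi cubic tensor, or a closed and coclosed one-form.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), extend the metric smoothly across $\Gamma$ and extend $S$ by zero. The extension is $C^{1,1}$ and satisfies the same inequality, so Aronszajn's unique continuation theorem \cite{Aronszajn} applies.

In case (ii), $\nabla S$ is symmetric and $\diver S=0$. Commuting derivatives gives $|\Delta S|\leq C|S|$. On $\Gamma$, symmetry shows that each component of $\nabla S$ with a tangential argument vanishes. The remaining component vanishes because $\diver S=0$. Now apply (i).
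\end{proof}

The harmonic one-form in the next lemma is due to Ros and Urbano \cite{RU}; see also \cite[Section~2.3]{GLMY2}.

\begin{lemma}\label{lem:contraction}
Let $\nabla X=\sigma\Id$, and let $S$ be a Codazzi tensor of order at least two.
\begin{enumerate}
\item[(i)] The contraction $S(X,\cdot,\ldots,\cdot)$ is Codazzi. If $S$ is cubic and trace-free, then $S(X,X,\cdot)$ is closed and coclosed.
\item[(ii)] If $S(X,\cdot,\ldots,\cdot)=0$, then $|X||S|$ is constant along the integral curves of $X$.
\item[(iii)] If the manifold is a sphere of dimension at least two, $X\not\equiv0$, and $S$ is cubic and trace-free, then $S=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The covariant derivative of $S(X,\cdot,\ldots,\cdot)$ is $\nabla_XS+\sigma S$, which is symmetric. In the trace-free cubic case, $P=S(X,\cdot,\cdot)$ is trace-free and Codazzi. Therefore $\diver(P(X,\cdot))=(\diver P)(X)+\sigma\tr P=0$. This proves (i).

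In (ii) we get $\nabla_XS=-\sigma S$, while $\nabla_XX=\sigma X$. The claim follows.

In (iii), the harmonic form $S(X,X,\cdot)$ vanishes because $H^1=0$. Also $X$ is a gradient on a closed manifold, so $\inf|X|=0$ along each integral curve. By (ii), $|X||P|=0$, and hence $P=0$. A second application of (ii) gives $S=0$.
\end{proof}

\subsection{Legendrian boundary identities}

Fix a component $\Sigma$ of $\partial M$. Put $s=\sin\theta\geq0$ and $c=\cos\theta$, and write
\[
V=W+v\nu,\qquad W\in T\Sigma.
\]
For $U\in T\Sigma$, differentiating \eqref{eq:angle} gives $D_U\nu=sU+cJU-U(\theta)J\nu$, where $D$ is the Euclidean connection. Hence, as in \cite[Proposition~2.11]{LWW},
\begin{equation}\label{eq:bdry-A}
\nabla_U\nu=sU,\qquad A_U\nu=cU-U(\theta)\nu .
\end{equation}
Taking components of $\nabla_UV=\rho U$, and then the trace of $A_\nu$, we obtain
\begin{equation}\label{eq:bdry-V}
\nabla^\Sigma W=(\rho-sv)\Id,\qquad dv=sW^\flat,\qquad p:=A(\nu,\nu,\nu)=(n+2)v-(n-1)c.
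\end{equation}
Also $X_0=s\nu$ and $Z_0=c\nu$ on $\Sigma$.

The case in which $M$ is tangent to the sphere along all of $\Sigma$ needs separate treatment.

\begin{lemma}\label{lem:tangent}
Suppose that $s\equiv0$ and $W\not\equiv0$ on $\Sigma$. Then $\nabla^\Sigma\rho=-k_0W$ for a constant $k_0>0$. In particular, $W$ has a zero.
\end{lemma}

\begin{proof}
Here $c=\pm1$, $v$ and $p$ are constant. Moreover $A_\nu U=cU$ and $A_\nu\nu=p\nu$. By \eqref{eq:gauss}, $R(U,\nu)\nu=k_0U$ with $k_0=cp-1$. Pairing the formula \eqref{eq:RX} for $R(U,\nu)V$ with $\nu$ gives $\nabla^\Sigma\rho=-k_0W$. Integrating $\diver_\Sigma(\rho W)$ yields
\[
(n-1)\int_\Sigma\rho^2=k_0\int_\Sigma|W|^2 .
\]
So $k_0\geq0$.

Suppose that $k_0=0$. Then $\rho=0$ on $\Sigma$. Near a point where $W\neq0$, the leaves of $V^\perp$ are transverse to $\Sigma$, and $\rho$ is constant on them by \eqref{eq:RX}. Thus $\rho=0$ in a neighborhood of this point in $M$. There, \eqref{eq:position} gives $\diver X_0=n-(n+2)\langle V,Z_0\rangle$ and
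\[
\Delta X_0=\nabla\diver X_0+\Ric(X_0)=-(n+2)A_{X_0}V+\Ric(X_0).
\]
On $\Sigma$ we have $X_0=0$ and $\nabla X_0=\Id-cA_\nu=0$, because $cp=1$. By Lemma~\ref{lem:ucp}(i), $X_0=0$ near the point. Then $|\iota|=1$ at interior points, contrary to \eqref{eq:proper}.

Hence $k_0>0$, and $W$ vanishes at a maximum of $\rho|_\Sigma$.
\end{proof}

\section{Boundary rigidity for surfaces}

\begin{proposition}\label{prop:surface}
Let $n=2$. If $H\not\equiv0$ and $\mathring A\not\equiv0$, then $W=0$ on $\partial M$.
\end{proposition}

We assume these hypotheses throughout the section. Passing to a double cover, we may assume that $M$ is oriented. Each tangent plane is then a complex line, with multiplication by $i$ given by rotation through $\pi/2$.

\subsection{The boundary system}

Let $\Phi$ be the complex trilinear form with $\Re\Phi=\mathring A$. It is holomorphic \cite[Corollary~1]{CU}, and the conformal field $V$ is holomorphic too. Hence
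\[
\Psi=\Phi(V,V,V)
\]
is a holomorphic function, smooth up to the boundary and not identically zero.

Along $\partial M$, take the unit tangent $T$ with $iT=\nu$. This is opposite to the usual boundary orientation. A prime denotes differentiation along $T$. Set
\[
V=BT,\qquad B=B_1+iB_2,\qquad \Omega=\Omega_1+i\Omega_2=\Phi(T,T,T).
\]
Thus $W=B_1T$, $v=B_2$ and $\Psi=\Omega B^3$.

\begin{lemma}\label{lem:system}
Along $\partial M$,
\begin{equation}\label{eq:system}
B'=\rho+isB,\qquad B-\Omega=-\theta'+ic,
\end{equation}
and consequently
\begin{equation}\label{eq:oblique}
B_2'=sB_1,\qquad \Omega_2'=s\Omega_1 .
\end{equation}
There is a real constant $\lambda$ such that
\begin{equation}\label{eq:lambda}
B\Psi'=\lambda\Psi .
\end{equation}
Every zero of $\Psi|_{\partial M}$ has finite order.
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:system} is \eqref{eq:bdry-V}. By \eqref{eq:Acirc},
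\[
A(T,\nu,\nu)=B_1-\Omega_1,\qquad A(T,T,\nu)=B_2-\Omega_2,
\]
so the second is \eqref{eq:bdry-A}. It follows that $\Omega_2'=B_2'-c'=s(B_1+\theta')=s\Omega_1$.

Equation \eqref{eq:lambda} is an invariant form of the normal form in \cite[Section~3]{CU}. The Gauss equation gives $K=2(|V|^2-|\Phi|^2)$, where $|\Phi|=|\Phi(e,e,e)|$ for a unit vector $e$. Lemma~\ref{lem:conformal} gives $d\rho=-KV^\flat$, so $dK\wedge V^\flat=0$. Also $d|V|^2=2\rho V^\flat$. Hence the vector field $iV$ annihilates $|\Psi|^2=|\Phi|^2|V|^6$. This says that the holomorphic function $d\Psi(V)/\Psi$ is real on the connected set $\{\Psi\neq0\}\cap M^\circ$. It is therefore a real constant $\lambda$, and \eqref{eq:lambda} follows by continuity.

If $\Psi$ vanished at a boundary point where $B\neq0$, then \eqref{eq:lambda} would give $\Omega=0$ on an arc. Lemma~\ref{lem:ucp} excludes this. At a zero of $B$ we have $B'=\rho\neq0$. If $\tau$ is arclength from that point, then $|\Psi'|\leq C|\Psi|/|\tau|$. Thus $|\Psi|\geq C_1|\tau|^{C}$ for small $\tau$, with $C_1>0$.
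\end{proof}

\subsection{A one-sided index estimate}

Let $f$ be a smooth complex function on an oriented circle, all of whose zeros have finite order. On the universal cover, write $f=\varrho e^{i\alpha}$ with smooth real functions $\varrho$ and $\alpha$, allowing $\varrho$ to change sign. Let $\ind f\in\pi\Z$ be the increment of $\alpha$ over one period. This index is additive under products.

\begin{lemma}\label{lem:index}
Suppose that $f=f_1+if_2$ satisfies $f_2'=sf_1$ with $s\geq0$. Then $\ind f\geq0$. If $\ind f=0$, $f$ has no zeros and $s\not\equiv0$, then $f_2$ has no zeros.
\end{lemma}

\begin{proof}
Suppose that $\alpha(\tau_0)\in\pi\Z$. After subtracting this value from $\alpha$ and adjusting the sign of $\varrho$, we have $\alpha(\tau_0)=0$ and
\[
\varrho(\tau)\sin\alpha(\tau)=\int_{\tau_0}^{\tau}s\varrho\cos\alpha .
\]
On each side of $\tau_0$, the function $\varrho$ has a fixed nonzero sign nearby. Hence $\alpha\geq0$ just to the right of $\tau_0$, and $\alpha\leq0$ just to the left. The same holds at every zero of $\alpha$. Therefore $\alpha\geq0$ on $[\tau_0,\infty)$ and $\alpha\leq0$ on $(-\infty,\tau_0]$.

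If $\ind f<0$, then $\alpha$ takes a value in $\pi\Z$ and tends to $-\infty$, a contradiction. If $\ind f=0$ and $\alpha$ takes a value in $\pi\Z$, then periodicity makes $\alpha$ constant. In that case $f_2\equiv0$ and $sf_1\equiv0$, which proves the second assertion.
\end{proof}

\subsection{Boundary vanishing in dimension two}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
By \eqref{eq:oblique} and Lemma~\ref{lem:index},
\[
\ind\Psi=\ind\Omega+3\ind B\geq0
\]
on every boundary component, and both terms are nonnegative.

Near a boundary zero, take an isothermal coordinate $\zeta$ that is smooth up to the boundary and centered at the zero. The Taylor series of $\Psi$ there is holomorphic and nonzero, so $\Psi=c_j\zeta^j+O(|\zeta|^{j+1})$ with $c_j\neq0$. In particular, $\Psi$ has finitely many zeros on $M$. Apply the argument principle after removing small half-disks around the boundary zeros. With our orientation, this gives
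\[
\sum_{\Sigma\subset\partial M}\ind\Psi|_\Sigma=-2\pi N_{\rm int}-\pi N_{\partial},
\]
where $N_{\rm int}$ and $N_\partial$ count interior and boundary zeros with multiplicity. It follows that $\Psi$ has no zeros, and that $\ind B=\ind\Omega=0$ on every component. Fix a component $\Sigma$.

\emph{Case 1: $s\equiv0$.} Then $\Omega=B-ic$ and $\Omega'=B'=\rho$. Equation \eqref{eq:lambda} becomes $\rho B+3\rho\Omega=\lambda\Omega$, whose real part is $(4\rho-\lambda)B_1=0$. If $B_1\not\equiv0$, then $\rho$ is constant on an arc where $B_1\neq0$. This contradicts Lemma~\ref{lem:tangent}.

\emph{Case 2: $s\not\equiv0$.} By Lemma~\ref{lem:index}, $B_2$ has no zeros. Since
\[
0=\ind\Psi=\int_\Sigma\Im\frac{\lambda}{B}=-\lambda\int_\Sigma\frac{B_2}{|B|^2},
\]
we get $\lambda=0$. Thus $\Psi=\mu e^{i\delta}$ is a nonzero constant on $\Sigma$, and $\Omega'=-3\Omega(\rho/B+is)$. Comparison with \eqref{eq:oblique} gives
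\begin{equation}\label{eq:constraint}
3\rho\Im(\Omega/B)+4s\Omega_1=0.
\end{equation}
Write $B=iwe^{i\chi}$, where $w$ is real and nowhere zero and $|\chi|<\pi/2$. Then $\Omega=i\mu w^{-3}e^{i(\delta-3\chi)}$. Equations \eqref{eq:constraint} and \eqref{eq:system} become
\[
3\rho\sin(\delta-4\chi)=4sw\sin(\delta-3\chi),\qquad \chi'=s-\frac{\rho}{w}\cos\chi .
\]
Eliminating $\rho$, we find
\[
3\sin(\delta-4\chi)\,\chi'=s\Lambda(\chi),\qquad
\Lambda(\chi)=3\sin(\delta-4\chi)-4\cos\chi\sin(\delta-3\chi).
\]
Multiply by $\Lambda(\chi)$ and integrate over $\Sigma$. The left side is a derivative, so $\int_\Sigma s\Lambda(\chi)^2=0$. Hence $s\Lambda(\chi)\equiv0$. Therefore $\cos(\delta-4\chi)$ is constant, and so is $\chi$. Finally,
\[
0=\int_\Sigma B_2'=\int_\Sigma sB_1=-\sin\chi\int_\Sigma sw .
\]
The last integral is nonzero, so $\chi=0$ and $B_1\equiv0$.
\end{proof}

\section{Boundary rigidity in higher dimensions}

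\begin{proposition}\label{prop:higher}
Let $n\geq3$. If $W\not\equiv0$ on some boundary component $\Sigma$, then $\mathring A\equiv0$ on $M$.
\end{proposition}

We assume these hypotheses throughout the section.

\subsection{Rotational symmetry of the boundary}

The field $W$ has a zero. Otherwise $|W|^{1-n}W$ would be a divergence-free field on $\Sigma$, by \eqref{eq:bdry-V}, and then
\[
0=\int_\Sigma dv\bigl(|W|^{1-n}W\bigr)=\int_\Sigma s|W|^{3-n}.
\]
This would give $s\equiv0$, and Lemma~\ref{lem:tangent} would produce a zero after all.

By Lemma~\ref{lem:sphere}, $\Sigma$ is a sphere on which $O(n-1)$ acts isometrically, and $W=f(\tau)T$ with $T=\partial_\tau$. From $dv=sW^\flat$ we obtain $ds\wedge W^\flat=0$. The latitudes are connected, so $v$, $s$ and $\theta$ depend only on $\tau$.

Let $C$ be the restriction of $A$ to $T\Sigma$. By \eqref{eq:bdry-A}, for vectors tangent to $\Sigma$,
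\[
\begin{split}
(\nabla_XA)(U,Y,Z)={}&(\nabla^\Sigma_XC)(U,Y,Z)\\
&+sc\bigl(\langle X,U\rangle\langle Y,Z\rangle+\langle X,Y\rangle\langle U,Z\rangle+\langle X,Z\rangle\langle U,Y\rangle\bigr).
\end{split}
\]
Hence $C$ is Codazzi on $\Sigma$. Its trace is the invariant one-form $(n+2)W^\flat+d\theta$. For $\kappa\in O(n-1)$, the tensor $C-\kappa^*C$ is thus trace-free and Codazzi. It vanishes by Lemma~\ref{lem:contraction}(iii), so $C$ is $O(n-1)$-invariant.

Let $U$ be any unit vector tangent to a latitude. Invariance and \eqref{eq:bdry-A} give
\begin{equation}\label{eq:components}
\begin{aligned}
A_TT&=eT+c\nu,& A_T\nu&=cT+q\nu,& A_\nu\nu&=qT+p\nu,\\
A_TU&=yU,& A_\nu U&=cU,& A_UU&=yT+c\nu,
\end{aligned}
\end{equation}
where $e$, $y$ and $q=-\theta'$ are functions of $\tau$. They are smooth up to the poles, as one sees by using a parallel frame along a meridian. They vanish at the poles, because $-\Id$ belongs to the isotropy group there. We may therefore write
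\[
y=f\hat y,\qquad q=f\hat q,\qquad e-y-q=f\hat d,
\]
with $\hat y,\hat q,\hat d$ smooth up to the poles. Note that
\begin{equation}\label{eq:vc}
v'=sf,\qquad c'=sf\hat q .
\end{equation}

\subsection{The Gauss--Codazzi system}

\begin{lemma}
The following identities hold:
\begin{align}
&\hat d+(n-1)\hat y+2\hat q=n+2,\label{eq:a}\\
&f\hat y'=f'(\hat d+\hat q-2\hat y),\label{eq:b}\\
&\hat q\,(c-\hat dv)=0,\label{eq:c}\\
&f^2(\hat y-\hat q)\hat d+c\bigl[(n+1)c-(n+2-\hat q)v\bigr]=0.\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
It suffices to work where $f\neq0$. Equation \eqref{eq:a} is $\tr A_T=(n+2)f$. Since $\nabla^\Sigma_UT=(f'/f)U$, the identity $(\nabla^\Sigma_TC)(T,U,U)=(\nabla^\Sigma_UC)(T,T,U)$ reads $y'=(f'/f)(e-2y)$. This is \eqref{eq:b}.

The plane spanned by $T$ and $\nu$ contains $V=fT+v\nu$. By \eqref{eq:gauss}, its sectional curvature is $k=eq+cp-c^2-q^2$. For $X$ in this plane, Lemma~\ref{lem:conformal} gives $\langle R(U,X)V,U\rangle=k\langle X,V\rangle$. With $\zeta=yT+c\nu$, the Gauss equation turns this into
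\[
\langle\zeta,A_XV\rangle-\langle\zeta,V\rangle\langle\zeta,X\rangle=k\langle X,V\rangle .
\]
The choices $X=\nu$ and $X=T$ give, respectively,
\[
q\bigl[cf-(e-y-q)v\bigr]=0,\qquad
f\bigl[(y-q)(e-y-q)+c(2c-p)\bigr]+cvq=0 .
\]
Substituting $p$ from \eqref{eq:bdry-V} and dividing by powers of $f$, we obtain \eqref{eq:c} and \eqref{eq:d}.
\end{proof}

\subsection{Analysis at a pole}

\begin{proof}[Proof of Proposition~\ref{prop:higher}]
At either pole, \eqref{eq:b}, \eqref{eq:a} and \eqref{eq:d} give
\begin{equation}\label{eq:pole}
\hat d=2\hat y-\hat q,\qquad (n+1)\hat y+\hat q=n+2,\qquad c(c-\hat yv)=0 .
\end{equation}
If $v=0$ at one pole, then $c=0$ and $s=1$ there. Since $v'=sf$ does not change sign and is not identically zero, $v\neq0$ at the other pole. So we may measure $\tau$ from a pole with $v(0)\neq0$.

Suppose first that $\hat q(0)=0$, and put $y_0=(n+2)/(n+1)$. At $\tau=0$ we have $\hat y=y_0$, $\hat d=2y_0$ and $c\in\{0,y_0v\}$, so $c\neq\hat dv$. By \eqref{eq:c}, $\hat q=0$ near the pole, and $\theta$ is constant there. Equations \eqref{eq:a} and \eqref{eq:b} now show that $f^{n+1}(\hat y-y_0)$ is constant, hence zero. Thus $\hat y=y_0$, $\hat d=2y_0$ and $e=3y$, and \eqref{eq:d} becomes
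\[
2y_0^2f^2+(n+1)c(c-y_0v)=0 .
\]
Differentiating and using $v'=sf$, we see that $f'$ is constant near the pole. On the other hand, the plane spanned by $T$ and $U$ has curvature $ey+c^2-y^2$ in $M$. By \eqref{eq:bdry-A}, its curvature in $\Sigma$ is
\[
-\frac{f''}{f}=s^2+ey+c^2-y^2=1+2y^2>0 .
\]
This is a contradiction.

Hence $\hat q(0)\neq0$, and \eqref{eq:c} gives $c=\hat dv$ near the pole. Since $\theta'=-f\hat q\neq0$ for small $\tau>0$, the function $\hat d$ vanishes on no interval there. We may cancel it in \eqref{eq:d} and obtain
\begin{equation}\label{eq:reduced}
f^2(\hat y-\hat q)+v^2\bigl[(n+1)\hat d+\hat q-n-2\bigr]=0 .
\end{equation}
At $\tau=0$, this and \eqref{eq:pole} give $\hat d=\hat y=\hat q=1$. Eliminating $\hat y$ from \eqref{eq:reduced} by \eqref{eq:a}, we find
\[
\Bigl(v^2-\frac{n+1}{n-1}f^2\Bigr)(\hat q-1)=\Bigl(\frac{f^2}{n-1}-(n+1)v^2\Bigr)(\hat d-1).
\]
So $|\hat q-1|\leq C_1|\hat d-1|$ for small $\tau$. Now $c-v=v(\hat d-1)$ vanishes at $\tau=0$, and $(c-v)'=sf(\hat q-1)$ by \eqref{eq:vc}. Gronwall's inequality gives $c=v$ near the pole. Consequently $\hat d=\hat q=\hat y=1$ there, that is,
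\[
y=q=f,\qquad e=3f,\qquad c=v,\qquad p=3v .
\]
By \eqref{eq:components} and \eqref{eq:Acirc}, $\mathring A$ vanishes on an open subset of $\Sigma$. Lemma~\ref{lem:ucp} gives $\mathring A\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Assume that $H\not\equiv0$. By Propositions~\ref{prop:surface} and~\ref{prop:higher}, either $\mathring A\equiv0$, or $\mathring A\not\equiv0$ and $W=0$ on $\partial M$. These cases lead to (i) and (ii), which exclude each other by the number of boundary components.

\subsection{The Whitney case}

Suppose that $\mathring A\equiv0$. By \cite[Theorem~2]{RU}, a Lagrangian immersion with $\mathring A\equiv0$ is totally geodesic or has its image in a Whitney sphere, and Whitney spheres have $\mathring A\equiv0$ and conformal Maslov form. After a unitary transformation, $\iota(M)$ thus lies in the image of
\[
\mathcal W(y,t)=z_0+\frac{Ry}{1-it},\qquad (y,t)\in\Sph^n,
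\]
for some $z_0\in\C^n$ and $R>0$. The only self-intersection of $\mathcal W$ is a transverse double point. Hence $\iota=\mathcal W\circ\Pi$ for a local diffeomorphism $\Pi:M\to\Sph^n$. Using $|y|^2=1-t^2$, one computes
\begin{equation}\label{eq:Xi}
\overline{\mathcal W}\cdot d\mathcal W=R\,d\Xi,\qquad
|\mathcal W|^2=2R\Re\Xi+|z_0|^2-R^2,\qquad
\Xi=\frac{\bar z_0\cdot y+R}{1-it}.
\end{equation}

Fix a boundary component $\Sigma$. By \eqref{eq:Xi}, $\Xi$ equals a constant $\Xi_0$ on $\Pi(\Sigma)$. So the complex affine function $\bar z_0\cdot y+R-\Xi_0(1-it)$ vanishes on a hypersurface of $\Sph^n$. Its real and imaginary parts must be linearly dependent, and we write it as $e^{i\beta}\ell_1$ with $\ell_1$ real. Comparing coefficients gives
\[
z_0=e^{-i\beta}\xi\ \text{ with }\xi\in\R^n,\qquad \Xi_0=-iRe^{i\beta}\sin\beta,\qquad
\ell_1=\xi\cdot y+R(\cos\beta+t\sin\beta).
\]
The condition $|\iota|=1$ on $\Sigma$ becomes $|\xi|^2=1+R^2\cos2\beta$. For any $R,\beta,\xi$ satisfying this relation, the hyperplane $\ell_1=0$ is transverse to $\Sph^n$, and
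\begin{equation}\label{eq:factor}
\Xi-\Xi_0=\frac{e^{i\beta}\ell_1}{1-it},\qquad
|\mathcal W|^2-1=\frac{2R\,\ell_1\ell_2}{1+t^2},\qquad \ell_2=\cos\beta-t\sin\beta .
\end{equation}

By \eqref{eq:proper}, $\ell_1$ and $\ell_2$ have fixed opposite signs on $\Pi(M^\circ)$. Replacing $(\beta,\xi)$ by $(\beta+\pi,-\xi)$ if necessary, we may assume that $\ell_1<0<\ell_2$ there. Thus $\Pi(M)\subset\mathcal D=\{\ell_1\leq0\}$. The set $\Pi(\Sigma)$ is open and closed in $\partial\mathcal D$, so it is all of $\partial\mathcal D$.

In the same way, any other boundary component covers a whole hypersphere. By \eqref{eq:factor}, that hypersphere is $\partial\mathcal D$ or the latitude $\{\ell_2=0\}$. In the latter case $\Xi$ is constant on this latitude, which forces $\xi=0$. Then $\ell_1=2R\cos\beta\leq0$ on the latitude, while $\ell_2=2\cos\beta\geq0$ on $\partial\mathcal D$. So $\cos\beta=0$ and the two hyperspheres coincide. Therefore $\Pi^{-1}(\partial\mathcal D)=\partial M$. It follows that $\Pi:M\to\mathcal D$ is a covering, hence a diffeomorphism.

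By \eqref{eq:factor}, $\mathcal W|_{\mathcal D}$ always has Legendrian boundary on the unit sphere. It satisfies \eqref{eq:proper} exactly when $\ell_2>0$ on the interior of $\mathcal D$. We determine when this happens.

If $\cos2\beta\geq0$, then $\ell_2$ has the sign of $\cos\beta$, except possibly at one pole, where $\ell_2=0$ and $\ell_1=2R\cos\beta$. So the condition is $\cos\beta>0$.

If $\cos2\beta<0$, the interior of $\mathcal D$ must avoid the latitude $t=\cot\beta$. The minimum of $\ell_1$ on that latitude is
\[
2R\cos\beta-\frac{|\xi|\sqrt{-\cos2\beta}}{|\sin\beta|}.
\]
It is nonnegative exactly when $\cos\beta\geq0$ and $R^2+\cos2\beta\geq0$. In that case $\ell_2>0$ on the interior of $\mathcal D$, since $t\sin\beta<0$ at the center of $\mathcal D$.

Together these are the conditions $|\beta|\leq\pi/2$ and \eqref{eq:cap-range}, with $\beta$ taken modulo $2\pi$. Finally, on $\partial\mathcal D$,
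\[
\sin\theta+i\cos\theta=\overline{\mathcal W}\cdot\nu=\frac{Re^{i\beta}\nu(\ell_1)}{1-it},\qquad \nu(\ell_1)>0 .
\]
Hence $\theta=\pi/2-\beta-\arctan t$. The function $t$ is constant on $\partial\mathcal D$ exactly when $\xi=0$. This proves (i) and its converse.

\subsection{The product case}

We begin with the examples. Let $b>0$. If $a\leq0$, then $G$ is strictly decreasing. If $a>0$, then $G$ is positive and strictly convex. In both cases $G\to\infty$ as $r\to0$. It follows that \eqref{eq:annulus-range} holds exactly when $|G|\leq1$ on some interval $(1-\varepsilon,1]$. In that case $r_0$ exists and $G'(r_0)<0$. Moreover, $G'(1)\neq0$ if $|G(1)|=1$. The solution defining $\gamma_{a,b}$ satisfies $r'^2+G^2=1$, so $r$ is even and increases from $r_0$ to $1$ in finite time.

Let $\gamma=re^{i\phi}$ be any unit-speed curve with $r>0$ and curvature $\kappa$, and let $\psi$ be minimal Legendrian. Then $\gamma\psi$ is Lagrangian with metric $dt^2+r^2g_\Sigma$. For $E=\partial_t$ and $U\in T\Sigma$,
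\begin{equation}\label{eq:product-A}
A_EE=\kappa E,\qquad A_EU=\phi'U,\qquad \tr A_U=0 .
\end{equation}
For $\gamma_{a,b}$ we have $\gamma'=e^{i\phi}(r'+iG)$ and $\kappa=G/r+G'$. Hence $\tr A_E=nG/r+G'=(n+2)ar$. So $V=ar\,\partial_t$, which is closed conformal. At $t=\pm L$ the conormal is $\pm(r'+iG(1))N$, so $\cos\theta=\pm(a+b)$. This proves the converse in (ii).

Now suppose that $\mathring A\not\equiv0$ and $W=0$ on a boundary component $\Sigma$. As in the self-similar case \cite{GLMY1}, we identify a collar by unique continuation and then extend it.

By \eqref{eq:bdry-V}, $v$ is constant and $\rho=sv$ on $\Sigma$. Lemma~\ref{lem:conformal} shows first that $v\neq0$, and then that $\rho$ is constant on $\Sigma$. Hence $\theta$ is constant. The restriction of $A$ to $T\Sigma$ has trace $(n+2)W^\flat+d\theta=0$, so $\psi=\iota|_\Sigma$ is minimal Legendrian.

Put $a=-v$. Away from the zeros of $V$, write $V=wE$, where $|E|=1$ and $w$ has the sign of $a$. Then $E=-\nu$ on $\Sigma$, and
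\[
\nabla E=\frac{\rho}{w}\bigl(\Id-E^\flat\otimes E\bigr),\qquad dw=\rho E^\flat .
\]
Let $\Gamma(t,p)$ be the flow of $E$ starting at $p\in\Sigma$. Let $t_1>0$ be maximal such that $\Gamma$ is defined on $[0,t_1)\times\Sigma$ and stays in $M^\circ\cap\{V\neq0\}$ for $t>0$. The formulas above show that the flow lines are geodesics, that $w$ depends only on $t$, and that
\begin{equation}\label{eq:warped}
\Gamma^*g=dt^2+r(t)^2g_\Sigma,\qquad r=w/a .
\end{equation}
In particular $\Gamma$ is a local diffeomorphism. We pull all tensors back by $\Gamma$.

The forms $\eta=\mathring A(V,V,\cdot)$ and $r^{1-n}dt$ are closed and coclosed. On $\Sigma$, equations \eqref{eq:bdry-A} and \eqref{eq:bdry-V} give $\eta|_{T\Sigma}=0$ and $\eta(\nu)=(n-1)v^2(v-c)$, a constant. By Lemma~\ref{lem:ucp}, $\eta$ is a constant multiple of $r^{1-n}dt$. Thus, for some $b\in\R$,
\[
A_EE=\kappa E,\qquad \kappa=3ar-(n-1)br^{-n-1}.
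\]
The map $\iota\circ\Gamma$ therefore solves $\partial_t^2\iota=i\kappa(t)\partial_t\iota$, with initial values $\psi$ and $-(s+ic)\psi$. Hence
\[
\iota\circ\Gamma(t,p)=\gamma(t)\psi(p)
\]
for a unit-speed curve $\gamma$ with curvature $\kappa$ and $\gamma(0)=1$. By \eqref{eq:warped}, $\gamma=re^{i\phi}$ for some $\phi$. The identity $\tr A_E=(n+2)ar$ and \eqref{eq:product-A} give $r\phi'=G(r)$, where $G=ar^2+br^{-n}$. Write $\gamma'=e^{i(\phi+\chi)}$. Then $r'=\cos\chi$, $\sin\chi=G$ and $\chi'=\kappa-\phi'=G'(r)$. So $\gamma$ solves \eqref{eq:profile}, and $r'^2+G^2=1$.

By \eqref{eq:proper}, $0<r<1$ on $(0,t_1)$. In fact $t_1$ is the first positive time at which this solution reaches $r=0$ or $r=1$. Indeed, if $0<r(t_1)<1$, then all flow lines converge as $t\to t_1$ to interior points where $V\neq0$. By compactness of $\Sigma$, the flow could then be continued.

Suppose that $b=0$. Then $r'^2=1-a^2r^4$ with $|a|\leq1$, so $r$ decreases to $0$ as $t\to t_1$. By \eqref{eq:product-A}, $\mathring A(V,\cdot,\cdot)=0$. Lemma~\ref{lem:contraction}(ii) shows that $|V||\mathring A|$ is constant on the flow lines. Since $|V|\to0$ and $\mathring A$ is bounded, $\mathring A=0$ on the collar. Lemma~\ref{lem:ucp} then gives $\mathring A\equiv0$, a contradiction.

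So $b\neq0$, and $|G|\leq1$ on an interval $(1-\varepsilon,1]$. Reversing the parameter changes the signs of both $a$ and $b$. Up to this reversal, a shift of the parameter and a rotation, $\gamma$ is therefore one of the curves $\gamma_{a,b}$, and $t_1=2L$. The rotation can be absorbed into $\psi$.

The map $\Gamma$ extends to a local diffeomorphism $[0,t_1]\times\Sigma\to M$ that takes boundary to boundary and interior to interior. It is thus a covering. The field $E$ points inward along $\Gamma(0,\cdot)$ and outward along $\Gamma(t_1,\cdot)$. So each point of $\Sigma$ has exactly one preimage, and $\Gamma$ is a diffeomorphism. This proves (ii), and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:main}}

If $H\not\equiv0$, both statements follow from Theorem~\ref{thm:main}. Let $H\equiv0$. By \cite[Theorem~1.2]{GLMY1}, a minimal immersion with capillary boundary is an equatorial disk or, in our notation, a product annulus with $a=0$. By \cite[Corollary~1.2]{GMY}, an exact minimal immersion with connected Legendrian boundary is an equatorial disk. The latter applies when $M$ is a ball. \qed

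\section{Proof of Theorem \ref{thm:minimal}}

The examples bifurcate from a segment of the Lagrangian catenoid. We use the primitive of the Liouville form as a coordinate, which turns the boundary condition into a Neumann condition.

\subsection{Reduction to a Neumann problem}

Let $\phi(t,q)$ be a function on $[-L,L]\times\Sph^{n-1}$ with $\phi_t>0$ and $|\nabla\phi|<1$. Here $\nabla\phi\in\R^n$ is the gradient in $q$. Put
\[
\iota_\phi=\phi_t^{-1/2}e^{i\phi}\Bigl(\alpha q+\frac{i\nabla\phi}{2\alpha}\Bigr),\qquad
\alpha=\Bigl(\frac{1+\sqrt{1-|\nabla\phi|^2}}{2}\Bigr)^{1/2}.
\]
The vector in parentheses has length one. Using $q\cdot\nabla\phi=0$, we find
\begin{equation}\label{eq:hodograph}
|\iota_\phi|^2=\frac1{\phi_t},\qquad
\Im(\bar\iota_\phi\cdot d\iota_\phi)=\frac{d\phi-\nabla\phi\cdot dq}{\phi_t}=dt .
\end{equation}
So $\iota_\phi$ is Lagrangian whenever it is an immersion. Its boundary is Legendrian in a sphere when $\phi_t$ takes one constant value at $t=\pm L$.

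Let $\phi_0(t)$ solve $\phi_0'=\cos^{2/n}(n\phi_0)$ with $\phi_0(0)=0$, and put $r=(\phi_0')^{-1/2}$. Then $\iota_{\phi_0}=re^{i\phi_0}q$ is the embedded Lagrangian catenoid $r^n\cos n\phi_0=1$. Its Lagrangian angle is $\pi/2$. For $\phi$ near $\phi_0$, let $\pi/2+\Theta(\phi)$ be the Lagrangian angle of $\iota_\phi$. This is a smooth function of the $2$-jet of $\phi$. We seek zeros of
\[
\mathcal F(L,w)=\bigl(\Theta(\phi_0+w),\ w_t|_{t=L}\bigr),
\]
with $w$ odd in $t$ and invariant under the group $O(n-1)$ fixing the coordinate $q_1$.

For such $w$, the reflection $t\mapsto-t$ conjugates $\iota_{\phi_0+w}$. Hence $\Theta(\phi_0+w)$ is odd and invariant too. After rescaling $t$ to $[-1,1]$, $\mathcal F$ is a smooth map from an open subset of $\R\times C^{2,1/2}$ to $C^{0,1/2}\times C^{1,1/2}$, where all spaces carry these symmetries. Also $\mathcal F(L,0)=0$.

\subsection{The linearized problem}

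Let $\dot\iota$ be the variation of $\iota_\phi$ at $\phi_0$ in the direction $w$. Then $\langle J\iota,\dot\iota\rangle=r^2w$. The pulled-back Liouville form does not vary, by \eqref{eq:hodograph}. Cartan's formula therefore shows that the normal part of $\dot\iota$ is $J\nabla u$, with $u=r^2w/2$ and the gradient taken on the catenoid. The angle of the catenoid is constant, so its variation is $\Delta u$. Hence the linearization of $\mathcal F$ is
\[
\mathcal L_Lw=\bigl(\tfrac12\Delta(r^2w),\ w_t|_{t=L}\bigr).
\]
This is a Fredholm operator of index zero. Since $\Delta r^2=2n$,
\begin{equation}\label{eq:selfadjoint}
\Delta(r^2w)=r^{-2}\diver(r^4\nabla w)+2nw .
\end{equation}

Let $Y_j$ be the zonal spherical harmonic of degree $j$, and let $\tau$ be arclength along the profile. For $w=hY_j$, the equation $\Delta(r^2w)=0$ becomes
\begin{equation}\label{eq:modes}
(r^{n+3}h_\tau)_\tau+\bigl(2n-j(j+n-2)\bigr)r^{n+1}h=0 .
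\end{equation}
We need the odd solutions with $h'(L)=0$. For $j\geq2$ the last coefficient is nonpositive, and integration by parts shows that there are none.

For $j=1$, harmonicity of the coordinate functions gives the odd solution
\[
h_1=\frac{\sin\phi_0}{r}=\sin\phi_0\cos^{1/n}(n\phi_0),\qquad
\frac{dh_1}{d\phi_0}=\cos^{1/n-1}(n\phi_0)\cos\bigl((n+1)\phi_0\bigr).
\]
Define $L_*$ by $\phi_0(L_*)=\pi/(2n+2)$. Then $h_1'(L_*)=0$ and $h_1''(L_*)\neq0$.

For $j=0$, the function $t$ is harmonic by \eqref{eq:position} and \eqref{eq:hodograph}. The odd solution is thus $h_0=t/r^2$. If $h_0'(L_*)=0$, then $h_0$ and $h_1$ would be eigenfunctions of the same Sturm--Liouville problem on $[0,L_*]$, with the distinct eigenvalues $2n$ and $n+1$. They would then be orthogonal, although both are positive on $(0,L_*]$. Hence
\[
\ker\mathcal L_{L_*}=\R w_*,\qquad w_*=h_1q_1 .
\]

Green's formula for \eqref{eq:selfadjoint}, applied with $w_*$, shows that $(0,q_1)$ is not in the range of $\mathcal L_{L_*}$. For every $L$ we have $\mathcal L_L(h_1q_1)=(0,h_1'(L)q_1)$. Differentiate this identity in $L$ on the fixed domain. Modulo the range of $\mathcal L_{L_*}$, we obtain
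\begin{equation}\label{eq:transversal}
(\partial_L\mathcal L_L)|_{L_*}w_*\equiv\bigl(0,h_1''(L_*)q_1\bigr)\not\equiv0 .
\end{equation}

\subsection{The bifurcating family}

The kernel is one-dimensional, the range has codimension one, and the transversality condition \eqref{eq:transversal} holds. These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem~1.7]{CR}. It provides a curve of zeros $(L(\varepsilon),w(\varepsilon))$ of $\mathcal F$ with $L(0)=L_*$ and $w(\varepsilon)=\varepsilon w_*+o(\varepsilon)$ in $C^{2,1/2}$. For small $\varepsilon$ the equation is elliptic, so $\phi=\phi_0+w(\varepsilon)$ is smooth up to the boundary.

The map $\iota_\phi/r(L(\varepsilon))$ is minimal Lagrangian with Legendrian boundary on the unit sphere. It is an embedding because it is $C^1$-close to a catenoid segment. It satisfies \eqref{eq:proper} because $\Delta|\iota|^2=2n>0$.

It remains to compute the contact angle. By \eqref{eq:hodograph}, $\bar\iota_\phi\cdot d\iota_\phi=d(1/(2\phi_t))+i\,dt$. This form vanishes on vectors tangent to the boundary, and its value on $\nu$ is a positive multiple of $\sin\theta+i\cos\theta$. Therefore
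\[
\tan\theta=-\frac{\phi_{tt}}{2\phi_t^2}\qquad\text{at }t=L(\varepsilon).
\]
On this component $\phi_t$ is constant, while
\[
\phi_{tt}=\phi_0''(L(\varepsilon))+\varepsilon h_1''(L_*)q_1+o(\varepsilon)
\]
uniformly in $q$. So $\theta$ is nonconstant for all small $\varepsilon\neq0$. By symmetry the same holds on the other component. \qed

\end{document}
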